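\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\mot}[1]{\mathbf{#1}}
\newcommand{\pres}[1]{\langle #1\rangle}

\title{A short proof that connected 3-state reversible Mealy automata generate no infinite Burnside group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many infinite Burnside groups are generated by Mealy automata, but it is conjectured that reversible automata never generate one. Klimann, Picantin, and Savchuk proved this for connected automata with three states, by analysing orbit trees and applying Zelmanov's solution of the restricted Burnside problem. Here we give a short, self-contained proof of their theorem. Its main step is a double count on a finite graph, which makes Zelmanov's theorem unnecessary. The proof also exhibits elements of infinite order whenever the group is infinite.
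\end{abstract}

\section{Reversible automata and the Burnside problem}

Call a group \emph{Burnside} if it is finitely generated and has no element of infinite order. The General Burnside Problem, which dates from 1902~\cite{Bur}, reads:
\begin{center}
\emph{Must a Burnside group be finite?}
\end{center}
Golod answered it negatively in 1964~\cite{Gol}. Mealy automata later supplied very concrete counterexamples, beginning with those of Aleshin~\cite{Ale} and Grigorchuk~\cite{Gri}.

To our knowledge no reversible automaton generates such a group, and Godin and Klimann conjecture that none does~\cite{GK}; see~\cite{CV} for recent work on this question. Klimann settled the case of two states~\cite{Kli}. Klimann, Picantin, and Savchuk then obtained the following result~\cite{KPS}, which we reprove.

\begin{theorem}\label{thm-main}
Let $\A$ be a connected invertible-reversible Mealy automaton with three states. If the group generated by $\A$ is infinite, then it contains an element of infinite order, and so it is not a Burnside group.
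\end{theorem}

The proof in~\cite{KPS} extracts a language of \emph{orbital words} from the labeled orbit tree of the dual automaton. In the critical case, it bounds the orders of the cyclically orbital words, and then rewrites a bounded power of an arbitrary word as a cyclically orbital one. The group thus has bounded exponent, and is finite by Zelmanov's theorem~\cite{Ze1,Ze2}. The later treatment of automata of prime size by Godin and Klimann~\cite{GK} also rewrites words into a prescribed language. It adds jungle trees and an equivalence relation on their stems, and relies on~\cite{GKP} for automata that are not bireversible.

We keep the orbital words, but we count their actions instead of bounding their orders. In the critical case they induce only finitely many actions. A double count then produces a finite non-empty set that is stable under multiplication by every generator, so the group is finite. This step, Proposition~\ref{prop-count}, is the new part of the proof. It replaces both the rewriting and Zelmanov's theorem. We need no orbit trees, minimization or bireversibility either, and no result is used without proof.

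The other ingredients are adapted from~\cite{KPS}. The lemmas of Section~\ref{sec-cc} are known (see also~\cite{DR}). The definition of orbital words, the suffix count in Lemma~\ref{lem-E}, the bound on components in Proposition~\ref{prop-bounded}, and the fact that two orbital words have a common continuation all have counterparts in~\cite[Section~5]{KPS}. The proof of Proposition~\ref{prop-bounded} also resembles Tutte's argument for cubic graphs~\cite{Tut}. The double count is the familiar one showing that every edge of a finite directed graph lies on a cycle if each vertex has equal in-degree and out-degree.

Section~\ref{sec-basic} fixes the notation, and Section~\ref{sec-cc} proves two lemmas on the powers of an automaton. Section~\ref{sec-graph} introduces the graph of orbital words. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}.

\section{Basic notions}\label{sec-basic}

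A \emph{Mealy automaton} $\A=(Q,\Sigma,\delta,\rho)$ consists of a finite non-empty set $Q$ of \emph{states}, a finite non-empty \emph{alphabet} $\Sigma$, and maps $\delta_i\colon Q\to Q$ for $i\in\Sigma$ and $\rho_x\colon\Sigma\to\Sigma$ for $x\in Q$. It is \emph{invertible} if every $\rho_x$ is bijective, and \emph{reversible} if every $\delta_i$ is bijective. It is \emph{connected} if the graph on $Q$ with edges $x\to\delta_i(x)$ is connected.

These maps extend to length-preserving maps of $\Sigma^*$ and $Q^*$ by
\[
\rho_x(i\mot s)=\rho_x(i)\,\rho_{\delta_i(x)}(\mot s),
\qquad
\delta_i(x\mot u)=\delta_i(x)\,\delta_{\rho_x(i)}(\mot u).
\]
We put $\rho_{x_1\cdots x_n}=\rho_{x_n}\circ\cdots\circ\rho_{x_1}$ and $\delta_{i_1\cdots i_n}=\delta_{i_n}\circ\cdots\circ\delta_{i_1}$, the empty word acting as the identity. The map $\rho_{\mot u}\colon\Sigma^*\to\Sigma^*$ is the \emph{action} of $\mot u\in Q^*$. Induction on lengths gives, for $\mot u,\mot v\in Q^*$, $i\in\Sigma$ and $\mot s\in\Sigma^*$,
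\begin{align}
\rho_{\mot u}(i\mot s)&=\rho_{\mot u}(i)\,\rho_{\delta_i(\mot u)}(\mot s),\label{eq-rho}\\
\delta_{\mot s}(\mot{uv})&=\delta_{\mot s}(\mot u)\,\delta_{\rho_{\mot u}(\mot s)}(\mot v).\label{eq-delta}
\end{align}

\textbf{Throughout, $\A$ is invertible and reversible.} Each $\rho_{\mot u}$ is then a permutation of $\Sigma^*$, and each $\delta_{\mot s}$ is a permutation of $Q^*$. The \emph{group generated by $\A$} is $\pres\A=\pres{\rho_x\mid x\in Q}$.

An \emph{extension} of a word $\mot u\in Q^*$ will always mean a word $\mot ux$ with $x\in Q$.

\section{Connected components of the powers}\label{sec-cc}

The maps $\delta_{\mot s}$ induce a monoid of permutations of the finite set $Q^n$, hence a group. Its orbits
\[
[\mot u]=\{\delta_{\mot s}(\mot u)\mid \mot s\in\Sigma^*\},\qquad \mot u\in Q^n,
\]
are the connected components of the $n$-th power of $\A$; we call them \emph{components}. In particular, $\A$ is connected exactly when $Q$ is a component.

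\begin{lemma}\label{lem-factor}
Let $\mot t,\mot u,\mot v\in Q^*$. The factors that occupy the position of $\mot u$ in the words of $[\mot{tuv}]$ form exactly the component $[\mot u]$.
\end{lemma}

\begin{proof}
By~\eqref{eq-delta}, this factor of $\delta_{\mot s}(\mot{tuv})$ is $\delta_{\rho_{\mot t}(\mot s)}(\mot u)$, and $\rho_{\mot t}$ maps $\Sigma^*$ onto $\Sigma^*$.
\end{proof}

\begin{lemma}\label{lem-size}
\leavevmode
\begin{enumerate}[(i)]
\item For each $N$, the set $\{\rho_{\mot w}\mid \mot w\in Q^*,\ \#[\mot w]\le N\}$ is finite.
\item If $\rho_{\mot u}$ has finite order, then the sequence $(\#[\mot u^n])_{n\ge1}$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With the maps $\delta_i$ and $\rho_{\mot v}$, $\mot v\in[\mot w]$, the set $[\mot w]$ is a Mealy automaton over $\Sigma$. By~\eqref{eq-rho}, its state $\mot w$ has action $\rho_{\mot w}$. Up to renaming states, there are finitely many Mealy automata over $\Sigma$ with at most $N$ states.

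(ii) Let $\mot v=\mot u^k$ act trivially, with $k\ge1$. By~\eqref{eq-delta} we have $\delta_{\mot s}(\mot v^n)=\delta_{\mot s}(\mot v)^n$, so $\#[\mot v^n]=\#[\mot v]$. Since $\mot u^n$ is a prefix of $\mot v^n$, Lemma~\ref{lem-factor} gives $\#[\mot u^n]\le\#[\mot v]$.
\end{proof}

\section{The graph of orbital words}\label{sec-graph}

\textbf{From here on, $\A$ is connected and $\#Q=3$.}

If every $Q^n$ is a component, then $\#[x^n]=3^n$ for each state $x$. So $\rho_x$ has infinite order by Lemma~\ref{lem-size}(ii), and Theorem~\ref{thm-main} holds. \textbf{We may therefore fix $c\ge1$ such that $Q^c$ is a component and $Q^{c+1}$ is not.}

\begin{lemma}\label{lem-E}
There is a component $E\subseteq Q^{c+1}$ such that each word of $Q^c$ is a prefix of exactly one word of $E$ and a suffix of exactly one word of $E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-factor}, in every component of $Q^{c+1}$, each word of $Q^c$ occurs both as a prefix and as a suffix. Fix $\mot u\in Q^c$. Its three extensions are shared among at least two components, so some component $E$ contains exactly one of them.

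For $\mot v\in Q^c$, choose $\mot s$ with $\delta_{\mot s}(\mot v)=\mot u$. Then $\delta_{\mot s}$ maps the extensions of $\mot v$ in $E$ injectively to those of $\mot u$ in $E$, so $\mot v$ also has exactly one. Hence $\#E=\#Q^c$, and the suffix map $E\to Q^c$, being onto, is bijective.
\end{proof}

Fix such a component $E$.

\begin{definition}
A word over $Q$ is \emph{orbital} if it has no factor in $E$. Let $L$ be the set of orbital words, and let $L_n=L\cap Q^n$.

The directed graph $\Gamma$ has vertex set $Q^c$. For each word $\mot ux\in Q^{c+1}\setminus E$ it has an edge $\mot u\xrightarrow{x}\mot u'$ labeled by the state $x$, where $\mot u'$ is the suffix of length $c$ of $\mot ux$.
\end{definition}

\begin{lemma}\label{lem-graph}
\leavevmode
\begin{enumerate}[(i)]
\item Each vertex of $\Gamma$ has two incoming edges, and two outgoing edges with distinct labels. Each state labels some edge.
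\item For $\mot u\in Q^c$, the word $\mot{uw}$ is orbital if and only if $\mot w$ labels a path starting at $\mot u$. This path ends at the suffix of length $c$ of $\mot{uw}$.
\item The language $L$ is closed under taking factors and is a union of components. For $n\ge c$, each word of $L_n$ has exactly two orbital extensions, and $\#L_n=3^c2^{n-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degrees in (i) come from Lemma~\ref{lem-E}. As $c\ge1$, the edges entering a vertex are labeled by its last letter, so every state is a label. For (ii), the factors of length $c+1$ of $\mot{uw}$ correspond to the successive edges of the path. In (iii), closure under factors is clear, and $L$ is a union of components by Lemma~\ref{lem-factor}, because $E$ is a component. The counts follow from (i), (ii) and $L_c=Q^c$.
\end{proof}

\begin{example}
The Bellaterra automaton has the following transitions, labeled by input and output:
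\[
x\xrightarrow{0|0}z,\quad x\xrightarrow{1|1}y,\quad
y\xrightarrow{0|0}y,\quad y\xrightarrow{1|1}z,\quad
z\xrightarrow{0|1,\ 1|0}x.
\]
Here $c=1$ and we can take $E=\{xx,yy,zz\}$. A word is orbital when its consecutive letters differ, and $\Gamma$ is a triangle with each side oriented both ways.
\end{example}

\section{Main result}\label{sec-main}

\subsection{Actions of orbital words}

\begin{proposition}\label{prop-bounded}
If $L_n$ is not a component for some $n\ge c$, then the set $\{\rho_{\mot w}\mid\mot w\in L\}$ is finite.
\end{proposition}

\begin{proof}
Since $L_c=Q^c$ is a component, there is $m\ge c$ such that $L_m$ is a component and $L_{m+1}$ is not. By Lemma~\ref{lem-factor}, every component contained in $L_{m+1}$ contains an extension of each word of $L_m$. There are at least two such components, so the two orbital extensions of a word of $L_m$ always lie in different components.

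It follows that two distinct orbital words in the same component must differ within their first $m$ letters. Otherwise their first difference is at a position $j>m$. Their factors of length $m+1$ ending at position $j$ are then the two orbital extensions of one word of $L_m$, yet they lie in the same component by Lemma~\ref{lem-factor}.

Hence $\#[\mot w]\le3^m$ for all $\mot w\in L$, and Lemma~\ref{lem-size}(i) applies.
\end{proof}

\subsection{From orbital words to the whole group}

\begin{proposition}\label{prop-count}
If the set $\{\rho_{\mot w}\mid\mot w\in L\}$ is finite, then so is $\pres\A$.
\end{proposition}

\begin{proof}
For each vertex $\mot u$ of $\Gamma$, put
\[
F(\mot u)=\{\rho_{\mot w}\mid \mot w\text{ labels a path starting at }\mot u\}.
\]
This set contains the identity. It is finite, because labels of paths are orbital by Lemma~\ref{lem-graph}.

Consider an edge $\mot u\xrightarrow{x}\mot u'$. Prefixing it to the paths that start at $\mot u'$ gives $F(\mot u')\circ\rho_x\subseteq F(\mot u)$. As $\rho_x$ is bijective, $\#F(\mot u')\le\#F(\mot u)$. But each vertex starts two edges and ends two edges, so summing over all edges yields
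\[
\sum_{\mot u\xrightarrow{x}\mot u'}\bigl(\#F(\mot u)-\#F(\mot u')\bigr)=0 .
\]
Every term therefore vanishes, and
\begin{equation}\label{eq-F}
F(\mot u)=F(\mot u')\circ\rho_x\qquad\text{for every edge }\mot u\xrightarrow{x}\mot u'.
\end{equation}

Now let $\mot u$ and $\mot v$ be any two vertices. Each has two outgoing labels among the three states, so they have one in common. Following that label from both vertices and repeating, we find a word $\mot r\in Q^c$ that labels a path from $\mot u$ and a path from $\mot v$. By Lemma~\ref{lem-graph}(ii), both paths end at the vertex $\mot r$. Applying~\eqref{eq-F} along them gives
\[
F(\mot u)=F(\mot r)\circ\rho_{\mot r}=F(\mot v).
\]

Thus all the sets $F(\mot u)$ equal one finite set $F$. Every state $x$ labels an edge, so~\eqref{eq-F} gives $F\circ\rho_x=F$ for all $x\in Q$. Hence $F\circ g=F$ for all $g\in\pres\A$. Since $F$ contains the identity, $\pres\A\subseteq F$.
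\end{proof}

\subsection{Elements of infinite order}

The graph $\Gamma$ is finite and each vertex has an outgoing edge, so $\Gamma$ contains a directed cycle. The next statement therefore completes the proof of Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-cycle}
Let $\mot p\in Q^+$ label a closed path in $\Gamma$. If $\pres\A$ is infinite, then $\rho_{\mot p}$ has infinite order.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop-bounded} and~\ref{prop-count}, $L_n$ is a component for every $n\ge c$. Each power of $\mot p$ labels a path, so it is orbital. For $k\ge c$ we thus have $[\mot p^k]=L_{k|\mot p|}$, which has $3^c2^{k|\mot p|-c}$ elements. By Lemma~\ref{lem-size}(ii), $\rho_{\mot p}$ has infinite order.
\end{proof}

\begin{remark}
Once $c$ is known, one can compute $\Gamma$ and a cycle label $\mot p$ of length at most $3^c$. The group is finite if and only if the single element $\rho_{\mot p}$ has finite order. So the constructive conclusion of~\cite{KPS} is recovered as well.
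\end{remark}

\begin{remark}
Connectedness serves only to ensure that $c\ge1$, so that every state labels an edge of $\Gamma$. For $c=0$ the graph would be a single vertex with two loops, and the argument would concern only the subgroup generated by their labels. The assumption $\#Q=3$ is used in Lemma~\ref{lem-E} and in both propositions, and we make no claim about larger automata.
\end{remark}

\end{document}
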